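**Projected Dynamics with Guaranteed Accuracy for Metastable Decay in Ising Models**

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic Ising model on an $L^d$ torus is projected onto an absorbing Markov chain whose states are coarse droplet shapes and whose rates are measured in short runs. We prove that in weak or zero field the scheme gives the metastable lifetime $\tau$ with a relative error that vanishes faster than any power of $1/L$. This holds for every $d\ge2$ and every fixed temperature below $T_c$. When $|H|L$ is bounded, the total work is $\exp[(\ln\tau)^{1-\gamma+o(1)}]$ for any $\gamma<1/(4d+1)$, which is less than any power of $\tau$.

A direct Monte Carlo measurement of a metastable lifetime costs at least as much as the lifetime itself, which in a weak field is exponential in the surface area of the critical fluctuation. Kolesik, Novotny, Rikvold and Townsley [1] avoided this cost with their Projected Dynamics. They lumped together configurations of equal magnetization, and reached weak fields by replacing the rates of the resulting chain with equilibrium averages. This replacement was tested numerically but has no error bound.

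Later work extended the method by forcing the escape [2]. The projection is exact if the true nonequilibrium rates are used [3,4], but these must first be obtained. Short trajectories can give accurate passage times when the individual states of a chain can be sampled [5]; here there are $2^{L^d}$ of them. Rigorous asymptotics give $\tau$ sharply as $T\to0$ [6]. At fixed temperature in $d=2$ they give only the leading term of $\ln\tau$ [7,8]. The recent proof of polynomial mixing with plus boundary conditions [9] concerns relaxation without a barrier. To our knowledge, no method has been proved to determine $\tau$ in the weak-field limit at fixed temperature, even within a constant factor, with work $\tau^{o(1)}$.

The aim of this article is to construct such a method. It borrows several ideas: auxiliary links like those of soft capacities [8,10], umbrella sampling [11], two-sided shooting [12], and the weighting of errors by effective resistances [13]. The mixing estimate combines the two-replica clusters of Chayes, Machta and Redner [14] with canonical paths [15].

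We work on a torus of $V=L^d$ sites, $d\ge2$, with Hamiltonian
$$
\mathcal H=-J\sum_{\langle xy\rangle}\sigma_x\sigma_y-HM,\qquad M=\sum_x\sigma_x, \tag{1}
$$
where $J>0$ and $H\le0$. The inverse temperature $\beta>\beta_c$ is fixed. We write $\mu$ for the Gibbs measure, $\mu_0$ for its zero-field version, and $m^*$ for the spontaneous magnetization. One update applies the Glauber or Metropolis rule at a random site and has transition matrix $P$.

Fix a stopping magnetization $m_0\in(-m^*,1)$ and put $B=\{M\le m_0V\}$. The lifetime $\tau$ is the mean number of updates needed to reach $B$ from the all-plus state. The flip rates are attractive, and mean passage times are unchanged in continuous time, so no other initial state has a longer lifetime.

Fix $0<\gamma<1/(4d+1)$ and define
$$
\begin{gathered}
\rho=L^{1-\gamma},\quad r=\lfloor L^{1/3}\rfloor,\quad \ell=\lceil\ln^2L\rceil,\quad q=(6\ell+1)^d,\quad S=\rho^{d-1},\quad U=V/\rho,\\
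A=\ell^{d+2}U,\quad D=\ell^{d+1}\sqrt{AV},\quad \lambda=A/\rho^d,\quad X=e^{\ell S},\quad \kappa=1/X .
\end{gathered}\tag{2}
$$
We assume that $|H|\le J/\rho$ and that $L$ is large. The constants $C$ depend only on $d,\beta J,\gamma,m_0$. Comparing powers of $L$ gives
$$
\lambda D,\ \ q\lambda^2V,\ \ A/r^{d-1}\ \ll\ S\ \ll\ L^{d-1}\ \ll\ U,\qquad rA\ll D\ll\rho^d, \tag{3}
$$
where $\ll$ means smaller by a positive power of $L$. The condition $\lambda D\ll S$ is the one that limits $\gamma$. Any factor $e^{O(S\ln L)}$ is $X^{o(1)}$.

Divide each coordinate into intervals of length between $r$ and $2r$, which cuts the torus into boxes. A *shape* is a vector $a\in\{\pm1\}^V$ that is constant on each box and has at most $A$ broken bonds. It is determined by one sign and by the box faces across which it changes. Hence the set $\mathcal A$ of shapes satisfies
$$|\mathcal A|\le2(dV+1)^{A/r^{d-1}}\le e^S .$$

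Let $\Lambda_\ell(x)$ be the cube of radius $\ell$ around $x$. Let $m$ be the probability that $0$ is connected to $\partial\Lambda_\ell(0)$ in the Fortuin–Kasteleyn (FK) model on $\Lambda_{2\ell}(0)$ with free boundary. It can be found by enumeration in $X^{o(1)}$ operations. A configuration $\sigma$ is *regular* if there is a shape $c$ with
$$
|\,b\cdot\sigma-m\,b\cdot c\,|\le D\quad\text{for all }b\in\mathcal A . \tag{4}
$$
We fix one such $c$ and call it the shape of $\sigma$. The set of regular configurations is $\mathcal G$.

For any sign vector $a$ put
$$
\varphi_a(\sigma)=e^{\lambda(a\cdot\sigma-mV)},\qquad z_a=\mu(\varphi_a),\qquad \mu_a=\mu\,\varphi_a/z_a . \tag{5}
$$
Thus $\mu_a$ is an Ising ferromagnet in a weak additional field that favors $a$. We also put $W=\sum_{a\in\mathcal A}\varphi_a$ and $\omega=\sum_{a\in\mathcal A}\varphi_a/z_a$. If $\sigma$ has shape $c$, then for every shape $b$
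$$
\bigl|\ln\varphi_b(\sigma)+\lambda m(V-b\cdot c)\bigr|\le\lambda D . \tag{6}
$$
In particular $\varphi_b(\sigma)\le e^{\lambda D}$, $\varphi_c(\sigma)\ge e^{-\lambda D}$, and $\kappa W(\sigma)\le1$.

The equilibrium projection of Ref. [1] amounts to redrawing the configuration at fixed magnetization before every update. The main idea here is to redraw it rarely, from a distribution that remembers the droplet shape. We describe this by an electrical network [16].

Configurations in $\mathcal G\setminus B$ are *active*. All others are merged into a ground vertex $\partial$, and each shape is an additional vertex. The conductances are

- $\mu(\sigma)P(\sigma,\sigma')$ between two configurations;
- $\kappa\mu(\sigma)\varphi_a(\sigma)$ between a shape $a$ and any configuration $\sigma$, active or grounded;
- a leak $\epsilon=e^{-\ell U/4}z_+$ from each shape to $\partial$, where $+$ is the all-plus shape.

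A walker at an active $\sigma$ therefore jumps to $a$ with probability $\kappa\varphi_a/(1+\kappa W)$ and otherwise makes an ordinary update. Let $u$ be the mean number of ordinary updates before it is grounded, as a function of its starting vertex.

A *run* is the walk from a configuration until it reaches $\mathcal A\cup\{\partial\}$. By (6), its length has a geometric tail on the scale $X^{1+o(1)}$. For a run started from $\mu_a$, let $t_a$ be the mean number of updates, and let $K_{ab}/(\kappa z_a)$ be the probability of ending at $b$. Reversibility gives $K_{ab}=K_{ba}$ for shapes $a,b$. Observed only on $\mathcal A\cup\{\partial\}$, the walk is an absorbing Markov chain with lifetimes given by
$$
\sum_{b\in\mathcal A}K_{ab}(u_a-u_b)+(K_{a\partial}+\epsilon)\,u_a=\kappa z_at_a . \tag{7}
$$
This is our projected dynamics. We evaluate it in three steps, using $n=X^4$ independent samples for every average. A sample from $\mu_c$ is produced by its own Glauber dynamics, run for a Poisson number of updates with mean $X$.

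*Step 1.* For each shape $a$, change its entries to $+1$ one at a time in lexicographic order. This expresses $z_+/z_a$ as a product of at most $V$ averages $\mu_c(e^{2\lambda\sigma_x})$, which we measure. The unknown factor $z_+$ cancels from (7).

*Step 2.* For each shape $c$, draw $\sigma$ from $\mu_c$. If $\sigma$ is active, make two independent runs from it. Reverse the first and join them at $\sigma$ into one sequence $\sigma_0,\dots,\sigma_k$ of active configurations. Put
$$
Y=\sum_{i=0}^k\frac{\omega(\sigma_i)}{1+\kappa W(\sigma_i)} . \tag{8}
$$
If the first run ended at a shape, set $e_a=\varphi_a(\sigma_0)/W(\sigma_0)$ for all shapes $a$, and $e_\partial=0$. Otherwise let $e$ be the unit mass at $\partial$. Define $e'$ in the same way at the other end. Each pair $(a,b)$, with $a\in\mathcal A$ and $b\in\mathcal A\cup\{\partial\}$, receives the score $e_ae'_b/Y$. If instead $\sigma$ is grounded, each pair $(a,\partial)$ receives $\kappa\varphi_a(\sigma)/\omega(\sigma)$.

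The estimate $\hat K_{ab}$ is the average score, summed over $c$, with one orientation fixed for each pair. The average length $\hat t_c$ of the first runs estimates $t_c$. Solving (7) with these estimates gives $\hat u$.

*Step 3.* Run the original dynamics from the all-plus state for a Poisson number of updates with mean $X$, stopping if it enters $B$. If the final configuration is active, continue with one run. Record the total number of updates plus the value of $\hat u$ at the end point, with $\hat u_\partial=0$. The average of these records is $\hat\tau$.

**Theorem.** *Let $d\ge2$, $\beta>\beta_c$, $0<\gamma<1/(4d+1)$ and $-m^*<m_0<1$. For all large $L$ and all $-JL^{\gamma-1}\le H\le0$, with probability at least $1-e^{-S}$ the scheme uses at most $e^{6\ell S}$ operations and gives*
$$
|\hat\tau/\tau-1|\le e^{-S},\qquad S=L^{(d-1)(1-\gamma)} . \tag{9}
$$
*If also $m_0<m^*$, then $\ln\tau\ge\frac13\ell^{-d^2-1}\min(L,J/|H|)^{d-1}$.*

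An operation is an elementary real-number operation or a random draw. For $|m_0|<m^*$ the work is therefore $\tau^{o(1)}$ whenever $|H|\le JL^{\gamma'-1}$ for a fixed $\gamma'<\gamma$. For bounded $|H|L$, it is $\exp(L^{8/9+\delta})$ on the square lattice and $\exp(L^{24/13+\delta})$ on the cubic lattice, for any $\delta>0$. The corresponding lifetimes are $\exp(L^{1-o(1)})$ and $\exp(L^{2-o(1)})$.

We begin the proof with the statics. In the zero-field FK representation, the spins are independent fair signs on the clusters. Let $I_x$ indicate that $x$ is connected to $\partial\Lambda_\ell(x)$. Call $x$ *good* if $\Lambda_\ell(x)$ contains a cluster touching all its faces, and every open path of diameter at least $\ell$ in that cube belongs to this cluster.

We use two known facts for $\beta>\beta_c$. Given any bonds outside $\Lambda_{2\ell}(x)$, the probability that $x$ is not good is at most $Ce^{-\ell/C}$, and the mean of $I_x$ is within $Ce^{-\ell/C}$ of $m$. For $d\ge3$, the first is due to Pisztora and Bodineau [17], in the form of Eq. (3.1) of Ref. [18], and the second follows from Corollary 1.4 of Ref. [18]. For $d=2$, both are standard consequences of duality and subcritical exponential decay; see Ref. [19] for the mixing property. The second fact also gives $m\ge m^*-o(1)$.

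**Lemma 1.** *(a) $\mu(\mathcal G^c)\le e^{-\ell U}$.*

*(b) $z_+\ge e^{-CU}$, and $z_a^2\le\mu(\varphi_a^2)\le e^{CU}$ for every shape $a$.*

*(c) If the sign vector $c$ has at most $2A$ broken bonds and $\|g\|_\infty\le1/2$, then*
$$
\ln\mu_c(e^{g\cdot\sigma})\le m\bigl(\|\lambda c+g\|_1-\lambda V\bigr)+q\|\lambda c+g\|_2^2+CA . \tag{10}
$$

*Proof.* Since $\mu/\mu_0$ lies between $e^{-CU}$ and $e^{CU}$, we first work in zero field. Color the sites with $q$ colors so that sites of equal color are more than $3\ell$ apart. Apply Hölder's inequality across colors, and condition on one site at a time within each color. The two facts above and Hoeffding's lemma give
$$
\mathbb E\,e^{\sum_xh_x(I_x-m)}\le e^{\|h\|_1/V^2+q\|h\|_2^2/8},\qquad \mathbb E\,e^{N_{\rm bad}/q}\le2, \tag{11}
$$
where $N_{\rm bad}$ counts the sites that are not good. A site with $I_x=0$ lies in a cluster of at most $q$ sites, so
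$$
\mathbb E\bigl[e^{\sum_xh_x(1-I_x)\sigma_x}\mid\text{bonds}\bigr]\le e^{q\|h\|_2^2/2}. \tag{12}
$$

For sign vectors $a,b$ write
$$
b\cdot\sigma-m\,b\cdot a=\sum_xb_xI_x(\sigma_x-a_x)+\sum_xb_xa_x(I_x-m)+\sum_xb_x(1-I_x)\sigma_x . \tag{13}
$$
Let $y\ge1$. By (11) and (12), for fixed $a,b$ each of the last two sums exceeds $2\sqrt{qVy}$ in modulus with probability at most $2e^{-y}$. Also $N_{\rm bad}\le qy$, except with probability $2e^{-y}$.

Let $s_x$ be the sign of the crossing cluster of $\Lambda_\ell(x)$ if $x$ is good, and $+1$ otherwise. The crossing clusters of adjacent good sites intersect, so $s$ has at most $2dN_{\rm bad}$ broken bonds. Moreover $\sigma_x=s_x$ whenever $x$ is good and $I_x=1$.

Let $a$ be the majority value of $s$ on each box. In a box with sides between $r$ and $4r$, the number of minority sites is at most $Cr$ times the number of broken bonds. Hence $a$ and $s$ differ at no more than $CrN_{\rm bad}$ sites. The same inequality shows that two adjacent boxes with opposite majorities together contain at least $r^{d-1}/C$ broken bonds of $s$. Hence $a$ has at most $CN_{\rm bad}$ broken bonds.

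Take $y=3\ell U$. If $N_{\rm bad}\le qy$, then $a$ is a shape, and the first sum in (13) is $O(rA)=o(D)$. A union bound over all pairs of shapes controls the other two sums. Thus $\mu_0(\mathcal G^c)\le e^{-2\ell U}$, which proves (a).

Next, $h\cdot\sigma\le\sum_x|h_x|I_x+\sum_xh_x(1-I_x)\sigma_x$. For $\|h\|_\infty\le1$, Eqs. (11) and (12) therefore give
$$
\ln\mu(e^{h\cdot\sigma})\le m\|h\|_1+q\|h\|_2^2+CU . \tag{14}
$$
With (3), this bounds $\mu(\varphi_a^2)$.

By (6), $\sum_a\mu_0(\varphi_a)\ge\frac12e^{-\lambda D}$. The largest term has $a=+$, because $\mu_0(e^{\lambda a\cdot\sigma})$ is the FK average of $\prod_{\mathcal C}\cosh(\lambda\sum_{x\in\mathcal C}a_x)$ over clusters $\mathcal C$. This proves (b).

Finally, the substitution $\sigma_x\to c_x\sigma_x$ changes the zero-field energy by at most $2J$ per broken bond of $c$. Therefore $z_c\ge e^{-CA}$, and (14) gives (c). ∎

Taking $g=\pm\lambda$ at every site in (10), we obtain
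$$
\ln\mu_c(e^{\pm\lambda M})\le\pm\lambda m\sum_xc_x+CA . \tag{15}
$$

We next show that each $\mu_c$ equilibrates in a time much shorter than $X$. Write
$$\mathcal D_\nu(f)=\sum_\sigma\nu(\sigma)\sum_x[f(\sigma^x)-f(\sigma)]^2,$$
where $\sigma^x$ has spin $x$ flipped. The Dirichlet form $\mathcal E$ of $P$ satisfies $\mathcal D_\mu\le CV\mathcal E$.

The standard canonical-path bound [15,20] states that $\mathrm{Var}_\nu f\le e^{Cw^{d-1}}\mathcal D_\nu(f)$ for an Ising measure $\nu$ with bounded fields on a box of sides at most $w$. It holds for any fixed or periodic boundary condition.

Now let $\nu$ be $\mu$ or $\mu_c$. Cut the torus by lattice hyperplanes with spacings between $\rho$ and $3\rho$. They contain at most $dU$ sites. Let $\bar f$ be the conditional mean of $f$ given the spins on them. The remaining boxes are conditionally independent, and each value of the conditioning has probability at least $e^{-CU}$. Hence
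$$
\nu\bigl((f-\bar f)^2\bigr)\le e^{CS}\mathcal D_\nu(f),\qquad\|\bar f\|_\infty\le e^{CU}\nu(|f|). \tag{16}
$$

**Lemma 2.** *If the sign vector $c$ has at most $2A$ broken bonds, then $\mathrm{Var}_{\mu_c}f\le X^{o(1)}\mathcal D_{\mu_c}(f)$ for all $f$.*

*Proof.* Draw $\sigma,\sigma'$ independently from $\mu_c$ and put $\zeta=(\sigma-\sigma')/2$. Open each bond with $\zeta_x\zeta_y=1$ independently with probability $1-e^{-4\beta J}$, and let $\eta$ be the set of open bonds [14]. The weight of the triple $(\sigma,\sigma',\eta)$ has the form
$$
F(\sigma+\sigma')\,(e^{4\beta J}-1)^{|\eta|}\;\mathbf 1\{\zeta_x\zeta_y=1\text{ on }\eta\}. \tag{17}
$$
Given $\sigma+\sigma'$ and $\eta$, the values of $\zeta$ on the open clusters $\mathcal C$ of $\{\zeta\ne0\}$ are thus independent fair signs. By (15),
$$
\mathbb E\prod_{\mathcal C}\cosh(2\lambda|\mathcal C|)=\mu_c(e^{\lambda M})\,\mu_c(e^{-\lambda M})\le e^{CA}.
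$$
Since $\lambda\rho^d=A$, the event $E$ that every cluster has at most $C\rho^d$ sites has probability at least $1-e^{-A}$, for suitable $C$.

A cluster of this size can be ordered so that at most $CS$ bonds join any initial segment to the rest of it. Indeed, by averaging over translations, some partition into boxes with sides between $\rho$ and $3\rho$ cuts at most $C\rho^d/\rho$ of its bonds. We then proceed box by box, lexicographically within each. Fix such an order for every possible cluster, and a rule for ordering the clusters.

On $E$, exchange the spins of the two replicas one site at a time, cluster by cluster. This takes the first replica from $\sigma$ to $\sigma'$ in at most $V$ flips. After $k$ exchanges call the replicas $\xi_k,\xi_k'$. Obtain $\eta_k$ from $\eta$ by deleting the at most $CS$ bonds between exchanged and unexchanged sites.

By (17), the original triple has at most $e^{CS}$ times the weight of $(\xi_k,\xi'_k,\eta_k)$. It can be recovered from the new triple, the number $k$, and the deleted bonds. There are at most $(dV+1)^{CS}$ choices for those bonds. The Cauchy–Schwarz inequality along the path therefore gives
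$$
\mathbb E\bigl[(f(\sigma)-f(\sigma'))^2;E\bigr]\le V^2e^{CS}(dV+1)^{CS}\,\mathcal D_{\mu_c}(f).
$$
If $\mu_c(f)=0$, then by (16) the complement of $E$ contributes at most
$$6e^{CS}\mathcal D_{\mu_c}(f)+12e^{CU-A}\,\mathrm{Var}_{\mu_c}f .$$
The two contributions add up to $2\,\mathrm{Var}_{\mu_c}f$, and $A/U\to\infty$. ∎

Every sign vector in Step 1 has at most $A+CL^{d-1}\le2A$ broken bonds, and every configuration has probability at least $e^{-CV}$. By Lemma 2, each sample is therefore within $e^{-\sqrt X}$ of its target in total variation. We may treat all samples as exact.

We also need a bound on the cost of overturning a cube. Fix $m_1\in(-m^*,m_0)$. Let $Q$ be a cube of side $w$, or the whole torus with $w=L$, and let $M_Q$ be its magnetization. Then
$$
\mu\bigl(M_Q\le m_1|Q|\ \big|\ \text{spins outside }Q\bigr)\ge e^{-Cw^{d-1}} . \tag{18}
$$
To see this, change the boundary condition to minus, at a cost $e^{Cw^{d-1}}$. The mean of $M_Q$ is then at most $-m^*|Q|$, and Markov's inequality applies to $M_Q+|Q|$.

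If $f$ vanishes on a set of probability $\pi$, its mean square is at most $\mathrm{Var}f/\pi$. Hence $\mu(f^2)\le e^{CL^{d-1}}\mathcal E(f)$ whenever $f=0$ on $B$. In continuous time, the survival probability is then at most $e^{CV}\exp(-te^{-CL^{d-1}})$. It follows that
$$\tau\le e^{CL^{d-1}}\le e^U .$$

We can now show that the projection preserves the lifetime. Let $u^0$ be the true lifetime as a function of the initial configuration. Let $p$ be the subprobability distribution of the surviving configurations after the Poisson stage of Step 3.

**Lemma 3.** *$\|u\|_\infty\le2\tau$, and $\sum_\sigma p(\sigma)|u(\sigma)-u^0(\sigma)|\le X^{-1+o(1)}\tau$.*

*Proof.* Let $u^1\le u^0$ be the lifetime in the network without shape vertices. Let $u^2\ge u$ be the lifetime with shape vertices but without leaks. We first compare $u^1$ and $u^2$.

Suppose $f$ vanishes on the ground. Any flip that changes $f$ has a regular end, so $\varphi_a\le e^{\lambda D+2\lambda}$ at both ends. Lemma 2 then gives
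$$
z_a\mathrm{Var}_{\mu_a}f\le X^{o(1)}\mathcal E(f). \tag{19}
$$
Let $G\ge0$ be the voltage in the network without shapes when a unit current enters at an active $\sigma_*$. Thus $\mathcal E(G,f)=f(\sigma_*)$. Eliminating the shape vertices shows that
$$\mathcal E(f,u^2)+\kappa\sum_az_a\mathrm{Cov}_{\mu_a}(f,u^2)=\mu(f)=\mathcal E(f,u^1).$$
Take $f=G$, and let $G_a$ be a median of $G$ under $\mu_a$. Then
$$
|u^2(\sigma_*)-u^1(\sigma_*)|\le\kappa\|u^2\|_\infty\sum_az_a\,\mu_a(|G-G_a|). \tag{20}
$$

For $v\ge0$ and $t>0$, the truncation $f=\min\{(G-v)_+,t\}$ satisfies $\mathcal E(f)\le\mathcal E(G,f)\le t$. Its variance is at least $t^2\mu_a(f=0)\mu_a(f=t)$. Apply (19) with $v=G_a$, and with $v=G_a-t$ when this is nonnegative. The result is
$$
z_a\,\mu_a(|G-G_a|\ge t)\le X^{o(1)}/t .
$$
We have $z_a\le e^{CV}$ by Lemma 1. We also have $G\le e^{CV}$, because the ground can be reached in $V$ flips, each of conductance at least $e^{-CV}$. Integration over $t$ thus costs only a factor $CV$, and $z_a\mu_a(|G-G_a|)\le X^{o(1)}$.

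The value of $u^2$ at a shape is an average of its values at configurations. Equation (20) therefore yields $\|u^2\|_\infty\le2\tau$, and $|u^2-u^1|\le X^{-1+o(1)}\tau$ on configurations.

It remains to account for irregular configurations and leaks. Let $f_t$ be the density with respect to $\mu$ of the unstopped continuous-time chain, started anywhere. By (16),
$$
\frac{d}{dt}\mu(f_t^2)=-2\mathcal E(f_t)\le-e^{-CS}\bigl[\mu(f_t^2)-e^{CU}\bigr].
$$
Since $\mu(f_0^2)\le e^{CV}$, this gives $\mu(f_{X/2}^2)\le2e^{CU}$. Reversibility and the Cauchy–Schwarz inequality give $f_X\le2e^{CU}$, so $p\le e^{CU}\mu$ after enlarging $C$.

In each network, the lifetime is the voltage produced by the current source $\mu$. The voltage produced by $p$ is therefore at most $2\tau e^{CU}\le e^{C'U}$. Starting from $p$, the true dynamics visits $\mathcal G^c$ before $B$ with probability at most $e^{C'U}\mu(\mathcal G^c)$. The network walk exits through a leak with probability at most $e^{C'U}|\mathcal A|\epsilon$.

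By Lemma 1, both probabilities are below $e^{-\ell U/5}\le1/X$. Multiplied by $2\tau$, they bound the $p$-averages of $u^0-u^1$ and $u^2-u$. ∎

Some of the rates in (7) are exponentially small, yet they control the lifetime. The next lemma will show that Step 2 measures them accurately enough. Let $R$ denote effective resistance in the network. It is a metric, and it is unchanged by the reduction to (7).

**Lemma 4.** *Let $\sigma$ be regular with shape $c$. For every shape $b$,*
$$\varphi_b(\sigma)R(b,c)\le X^{1+o(1)}\omega(\sigma).$$
*If $M(\sigma)\le m_0V+2$, then also $R(c,\partial)\le X^{1+o(1)}\omega(\sigma)$.*

*Proof.* Since $\omega(\sigma)\ge e^{-\lambda D}/z_c$, it suffices to prove both bounds with $1/z_c$ in place of $\omega(\sigma)$.

Put $\theta=\sqrt{A/V}\ge\lambda$ and take $g=\theta(c-b)$ in (10). The right side is at most $\theta m(V-b\cdot c)+10qA$. With probability at least $1/2$, a configuration $\xi$ drawn from $\mu_c$ therefore satisfies
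$$(c-b)\cdot\xi\le m(V-b\cdot c)+D .$$
Together with (6), this gives
$$
\mu\bigl(\min\{\varphi_b,\varphi_c\}\bigr)\ge\tfrac12e^{-2\lambda D}\varphi_b(\sigma)\,z_c .
$$
The two-step connections from $b$ to $c$ have total conductance at least $\kappa/2$ times the left side. This proves the first bound.

For the second, (4) with $b=+$ gives $m\sum_xc_x\le m_0V+2+D$. By (15), the set $B'=\{M\le m_0V+C\rho^d\}$ has $\mu_c(B')\ge1/2$ for suitable $C$. Choose $w=O(\rho)$ with $(m_0-m_1)w^d\ge C\rho^d$.

By averaging, every configuration in $B'\setminus B$ has a cube $Q$ of side $w$ with $M_Q\ge m_0|Q|$. By (18), redrawing the spins in that cube leads into $B$ with probability at least $e^{-CS}$. For $f$ vanishing on $B$, the conditional mean square is thus at most $e^{CS}$ times the conditional variance in $Q$. Apply the canonical-path bound in $Q$ and sum over its $V$ positions. This gives
$$\mu(f^2;B')\le e^{CS}\mathcal E(f).$$

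Now let $f$ be a network potential with $f(c)=1$ and $f(\partial)=0$. Then
$$
\tfrac12z_c\le\mu(\varphi_c;B')\le2\mu\bigl(\varphi_c(1-f)^2\bigr)+2e^{\lambda D}\mu(f^2;B').
$$
The right side is at most $X^{1+o(1)}$ times the network energy of $f$. The Dirichlet principle completes the proof. ∎

*Proof of the Theorem.* First suppose that the $z_a$ are known exactly. The conductance $K_{ab}$ is a sum over paths $(a,\sigma_0,\dots,\sigma_k,b)$. The weight of a path is the conductance of its first edge times the subsequent transition probabilities.

Summed over $c$, the starting points in Step 2 have distribution $\mu\omega$. The total conductance at an active $\sigma$ is $\mu(\sigma)(1+\kappa W(\sigma))$. By reversibility, summing over the position of the starting point shows that each path is generated with $Y$ times its weight. The vectors $e,e'$ merely average over the last jumps. The scores of grounded samples have total mean $\kappa\mu(\varphi_a;\text{ground})$, which accounts for the direct edges from $a$ to $\partial$. Thus $\hat K_{ab}$ is unbiased.

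Consider a sample that neither starts nor ends in $\mathcal G^c$. Let $c_i$ be the shape of $\sigma_i$, and note that $\omega(\sigma_i)\le2Y$. Consecutive configurations differ in at most one spin, so $\varphi_{c_{i+1}}(\sigma_i)\ge e^{-\lambda D-2\lambda}$. Lemma 4 gives $R(c_i,c_{i+1})\le X^{1+o(1)}Y$. Erasing loops from the sequence of shapes leaves at most $|\mathcal A|$ steps, so
$$R(c_0,c_k)\le X^{1+o(1)}Y .$$

Lemma 4 gives the same bound for $e_aR(a,c_0)$ and $e'_bR(c_k,b)$. Here we use $W\ge e^{-\lambda D}$, and for $b=\partial$ the fact that $\sigma_k$ is one flip from $B$. By the triangle inequality,
$$
R(a,b)\times\text{score}\le X^{1+o(1)} . \tag{21}
$$
For a sample starting in $B\cap\mathcal G$, Eq. (21) follows directly from the two parts of Lemma 4.

The remaining samples contribute only to the $K_{a\partial}$. By reversing the paths, their mean contribution to $K_{a\partial}$ is at most
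$$\mu(\mathcal G^c)+\kappa\mu(\varphi_a;\mathcal G^c)\le e^{-\ell U/3},$$
where we used Lemma 1(a,b) and the Cauchy–Schwarz inequality. Also $R(a,\partial)\le1/\epsilon\le e^{\ell U/4+CU}$. The product is smaller than any power of $1/X$.

With $n=X^4$ samples, Eq. (21) and the tail of the run lengths now give
$$
\mathbb E\sum_{\{a,b\}}|\hat K_{ab}-K_{ab}|\,R(a,b)+\mathbb E\sum_a|\hat t_a-t_a|\le X^{-1+o(1)} . \tag{22}
$$
Step 1 averages variables in $[1/2,2]$. By Hoeffding's inequality, it gives every $z_a/z_+$ to relative accuracy $1/X$, except with probability below $1/X$. Using these estimates changes each score, and each right side of (7), by a factor $1+O(1/X)$. Since $K_{ab}R(a,b)\le1$, this adds only $X^{-1+o(1)}$ to (22). Consequently both sums in (22) are at most $X^{-1/2}$, except with probability $X^{-1/2+o(1)}$.

Let $G$ now be the voltage in (7) for a unit current entering at a shape $c$. Subtracting the exact and estimated equations gives
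$$
\hat u_c-u_c=\kappa\sum_a(\hat z_a\hat t_a-z_at_a)G(a)-\sum_{\{a,b\}}(\hat K_{ab}-K_{ab})\,[G(a)-G(b)]\,(\hat u_a-\hat u_b).
$$
By reciprocity, $|G(a)-G(b)|\le R(a,b)$. The second sum is therefore at most $X^{-1/2}\|\hat u\|_\infty$ in modulus.

In the first sum, $\kappa\sum_az_at_aG(a)=u_c$. Moreover $\kappa\sum_az_aG(a)$ is at most the mean number of visits to shapes, which is at most $1+u_c$ because $\kappa W\le1$ on active configurations. Since $\|u\|_\infty\le2\tau$ and $\tau\ge1$, we obtain
$$\|\hat u-u\|_\infty\le CX^{-1/2}\tau .$$

If $u$ replaces $\hat u$ in Step 3, Lemma 3 shows that the mean record is within $X^{-1+o(1)}\tau$ of $\tau$. Its standard deviation is at most $X^{1+o(1)}+2\tau$. Chebyshev's inequality then gives a total relative error at most $CX^{-1/2}$, except with probability $X^{-1/2+o(1)}$. Both quantities are far below $e^{-S}$.

Listing the shapes, making one step of the walk, and solving (7) each take $X^{o(1)}$ operations. The mean total work is $X^{5+o(1)}$, so the work exceeds $X^6$ with probability at most $X^{-1+o(1)}$. This proves the first assertion.

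The lower bound on $\tau$ is a bottleneck argument of the usual kind. Put $L_H=\min(L,J/|H|)\ge\rho$ and $y=L_H^{d-1}/\ell^{d^2+1}$. If $N_{\rm bad}\le qy$, the isoperimetric inequality shows that $s$ has at most $C(qy)^{d/(d-1)}$ minority sites. Use (13) with constant $a$ and $b$. Except with $\mu_0$-probability $6e^{-y}$,
$$
\bigl|\,|M|-mV\bigr|\le\Delta:=C(qy)^{d/(d-1)}+4\sqrt{qVy}=o(L_Hy).
$$
The last estimate uses $V\ll\rho^{d+1}$. In particular, $\Delta=o(V)$ and $|H|\Delta=o(y)$.

Let $\Pi=\{|M-mV|\le\Delta\}$ and $\Sigma=\{2\Delta\le mV-M\le3\Delta\}$. By symmetry $\mu_0(\Pi)\ge1/3$, so
$$\mu(\Sigma)/\mu(\Pi)\le18e^{-y+4\beta|H|\Delta}\le e^{-y/2}.$$
If $m_0<m^*$, every path from $\Pi$ to $B$ meets $\Sigma$. By stationarity, the dynamics started from $\mu(\cdot\mid\Pi)$ does so within $j$ updates with probability at most $je^{-y/2}$. The all-plus state has the longest lifetime, so $\ln\tau\ge y/3$. ∎

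In conclusion, a projection onto droplet shapes, combined with rare redrawing of the configuration, gives the full weak-field lifetime, including its prefactor, for less work than any power of the lifetime. No droplet theory or single decay channel is assumed, and zero field is included. The result is asymptotic. We have not implemented the scheme, and the parameters (2) were chosen for the proof and are far too large for practical use. We have treated only the mean lifetime, one field at a time. The extrapolation to much larger volumes proposed in Ref. [1] remains unproved.

For other models, the argument would need three properties: coarse phase profiles must be few, the biased measures must relax quickly, and the initial state must have the longest lifetime. Here these come from FK coarse graining, from the two-replica clusters, and from attractiveness, respectively.
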